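\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Adhesive obstacle problem in all dimensions]{The singular limit of bending for an adhesive obstacle problem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study graphs above an obstacle whose energy consists of area, adhesion and a small multiple of the Willmore energy. Miura found the first-order $\Gamma$-limit of this energy for curves. We find it in every dimension: it is a line tension on the contact line, with the same density as for curves. The obstacle may have any slope, the adhesion coefficient is only continuous, and nothing is assumed about the free boundary. The lower bound rests on a calibration of the one-dimensional profile, and the upper bound on an auxiliary convex obstacle problem.
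\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and main results}

Let $\Omega\subset\R^n$ be a smooth bounded domain. A substrate $S$ is the graph of a smooth function $\psi$ on $\overline\Omega$, and a membrane $M$ is the graph of a function $u\ge\psi$. Following Pierre-Louis \cite{PL} and Miura \cite{Mi16}, we consider the energy
\[
E_\eps[u]=\eps^2\int_M H^2\,d\cH^n+\cH^n(M)-\int_{M\cap S}(1-\alpha)\,d\cH^n .
\]
Here $H$ is the sum of the principal curvatures, and the adhesion coefficient $\alpha:\overline\Omega\to(0,1)$ is continuous. A Dirichlet condition $u=g$ is imposed on a part $\Sigma$ of $\partial\Omega$. The admissible functions of class $W^{m,p}$ form the space $X^{m,p}$.

A minimizer of $E_0$ leaves the substrate along an edge, at the angle $\arccos\alpha$. Bending rounds off this edge at a cost of order $\eps$. Miura formulated the problem for all $n$ and computed the cost for $n=1$, where each edge contributes
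\[
\sigma(\alpha)=4\bigl(\sqrt2-\sqrt{1+\alpha}\bigr).
\]
We solve the problem in every dimension, including the case $n=2$ of actual membranes. We assume throughout that
\begin{equation}\label{bc}
\Sigma\text{ is closed (possibly empty), and }g\ge\psi\text{ on }\partial\Omega .
\end{equation}

\begin{theorem}[Singular limit]\label{main}
Let $n\ge1$. For every minimizer $u$ of $E_0$ in $X^{1,1}$, the set $\{u>\psi\}$ has finite perimeter in $\Omega$. Let $\widehat\Gamma_u\subset S$ be the lift of its reduced boundary in $\Omega$. Then
\[
\frac1\eps\Bigl(E_\eps-\inf_{X^{1,1}}E_0\Bigr)\xrightarrow{\ \Gamma\ }F\quad\text{in }X^{1,1}\text{ as }\eps\downarrow0,
\]
where
\[
F[u]=\int_{\widehat\Gamma_u}4\bigl(\sqrt2-\sqrt{1+\alpha}\bigr)\,d\cH^{n-1}
\]
for minimizers of $E_0$, and $F=\infty$ otherwise.
\end{theorem}

Condition \eqref{bc} is our only addition to the setting of \cite{Mi16}, where $\Sigma$ is measurable and $g\ge\psi$ on $\Sigma$. It is no restriction if $n=1$, $\Sigma=\emptyset$ or $\Sigma=\partial\Omega$, and it is used only for the upper bound. Closedness is natural: for $n=2$ a function in $X^{2,1}$ is continuous, so it equals $g$ on the essential closure of $\Sigma$ in any case.

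For some data, minimizing sequences of $E_0$ develop vertical walls and leave $W^{1,1}$. Like Miura's theorem, ours does not describe such limits. Two geometric conditions exclude them, and we then obtain an expansion of the minimal energy.

\begin{corollary}\label{expansion}
Let $n\ge2$ and $\Sigma=\partial\Omega$. Suppose that $\partial\Omega$ has positive mean curvature and that $|\nabla\psi|\le\alpha\sqrt{1+|\nabla\psi|^2}$. Then $E_0$ and $F$ attain finite minima on $X^{1,1}$, and
\[
\inf_{X^{2,1}}E_\eps=\min E_0+\eps\min F+o(\eps).
\]
If $E_\eps[u_\eps]=\inf E_\eps+o(\eps)$, then a subsequence of $u_\eps$ converges in $W^{1,1}$ to a function that minimizes $F$ among the minimizers of $E_0$.
\end{corollary}

The proof for curves does not extend, for two reasons. First, it applies the Modica--Mortola inequality to the tangent angle, whereas $H$ does not control the derivative of the normal pointwise when $n\ge2$. A membrane might therefore save energy by corrugating along the contact line. We rule this out by testing the first variation of area with an explicit vector field (Lemma \ref{calib}).

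Second, the proof for curves uses that minimizers of $E_0$ are piecewise smooth. Here the free boundary may be singular, it may reach $\partial\Omega$, and the membrane may be vertical along it. We prove a weak form of Young's law directly (Theorem \ref{young}), and we obtain recovery sequences by solving an obstacle problem. No free boundary regularity theory is used.

\subsection{Related problems}

\subsubsection{Energies and settings}
For a flat obstacle, $E_0$ is the Alt--Caffarelli functional \cite{AC} with area in place of the Dirichlet integral; see Yamaura \cite{Ya}. It is also a nonparametric capillarity energy. Regularity of the contact line in capillarity is studied in \cite{CF,DM,CEL}. These results do not cover a merely continuous $\alpha$ together with a steep obstacle, where the graph constraint matters. We take from \cite{AC} the idea of describing the free boundary through the measure that the Euler--Lagrange operator places on it. Overhanging adhesive curves are treated in \cite{Mi17}, and a related free boundary problem for elastic graphs in \cite{Mu}.

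\subsubsection{Singular perturbations}
The closest result is \cite{Mi16}, to which the density $\sigma$ and the optimal profile are due. The later works that we know in this scaling concern curves: see \cite{Mi20} for clamped elasticae and \cite{BLNS} for concentration of curvature. Olbermann \cite{Ol} obtains an angle-dependent edge energy for surfaces from a different penalization of the Willmore functional. Our calibration plays the role of the inequality of Modica and Mortola \cite{MM}, and is close in spirit to the entropies of Jin and Kohn \cite{JK}. The localization follows the blow-up method of Fonseca and M\"uller \cite{FM}.

\subsection{Organization}
Notation is fixed in \S\ref{s2}, and minimizers of $E_0$ are studied in \S\ref{s3}. The $\Gamma$-convergence is stated precisely in \S\ref{s4} and proved in \S\ref{s5} and \S\ref{s6}. Corollary \ref{expansion} is proved in \S\ref{s7}. Since $n=1$ is Miura's theorem, we assume $n\ge2$ from now on.

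\section{Energy and function spaces}\label{s2}

\subsection{Notation}
Let $g$ be smooth, and let
\[
X^{m,p}=\{u\in W^{m,p}(\Omega):u\ge\psi,\ u=g\text{ on }\Sigma\}.
\]
Put $d=\dist(\cdot,\partial\Omega)$, $W(p)=\sqrt{1+|p|^2}$, $W_u=W(\nabla u)$, and
\[
b_u=\frac{\nabla u}{W_u},\quad N_u=\frac{(-\nabla u,1)}{W_u},\quad H_u=\dv b_u,\quad A[u]=\int_\Omega W_u .
\]
With $Q=(1-\alpha)W_\psi$ we have
\[
E_0[u]=A[u]+\int_{\{u>\psi\}}Q-\int_\Omega Q,\qquad E_\eps[u]=E_0[u]+\eps^2\int_\Omega H_u^2W_u .
\]
Young's angle is $\theta=\arccos\alpha\in(0,\pi/2)$, and
\[
\sigma(\alpha)=2\int_0^\theta\sqrt{1-\cos\beta}\,d\beta=4\sqrt2\bigl(1-\cos\tfrac\theta2\bigr).
\]
For a unit vector $N\in\R^{n+1}$ set $\cE(p;N)=W(p)-N\cdot(-p,1)$, so that $\cE(\nabla u;N)=\frac12W_u|N_u-N|^2$. Set $\cB(x,p)=\cE(\nabla\psi(x)+p;N_\psi(x))$. Then $\cB+Q\ge cW(\nabla\psi+p)$. If $-\xi$ is the horizontal part of $N$, then
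\begin{equation}\label{id}
W(\nabla\psi+p)-\alpha W_\psi-\xi\cdot p=\cE(\nabla\psi+p;N)+(N\cdot N_\psi-\alpha)W_\psi .
\end{equation}
For $N=N_\psi$ the right side is $\cB+Q$.

Given $x$ and a unit vector $e\in\R^n$, write $\nabla\psi(x)=q_ee+q^\perp$ with $q^\perp\perp e$. Define the following functions of $(x,e)$:
\begin{gather*}
k=\sqrt{1+|q^\perp|^2},\qquad \omega=\arctan(q_e/k),\\
N^\phi=-\sin(\omega+\phi)\,(e,0)+\cos(\omega+\phi)\,\frac{(-q^\perp,1)}k,\qquad T^\phi=-\partial_\phi N^\phi .
\end{gather*}
Thus $N^\phi$ is $N^0=N_\psi$ rotated by the angle $\phi$. Its horizontal part is denoted by $-b^\phi$, so $b^\phi\cdot e=\sin(\omega+\phi)$. If $|\omega+\phi|<\pi/2$ and $s=k(\tan(\omega+\phi)-\tan\omega)$, then the plane of slope $\nabla\psi+se$ has normal $N^\phi$ and area element $k/\cos(\omega+\phi)$. The lift to $S$ of a rectifiable hypersurface with normal $\nu$ has measure $k(x,\nu)\,d\cH^{n-1}$ and conormal $T^0(x,\nu)$.

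\begin{lemma}\label{strong}
Let $u_j,u\in W^{1,1}(\Omega)$. If $u_j\to u$ in $L^1$ and $\limsup A[u_j]\le A[u]$, then $u_j\to u$ in $W^{1,1}$.
\end{lemma}

\begin{proof}
For $N\in C^1_c(\Omega;\R^{n+1})$ with $|N|\le1$, integration by parts gives
\[
\limsup\tfrac12\int W_{u_j}|N_{u_j}-N|^2\le\int W_u(1-N\cdot N_u).
\]
Letting $N\to N_u$ shows that $\nabla u_j\to\nabla u$ in measure. Scheff\'e's lemma gives $W_{u_j}\to W_u$ in $L^1$, and the claim follows.
\end{proof}

\subsection{Layers around a set of finite perimeter}
We use the standard theory of such sets \cite{AFP}. Let $P\subset\Omega$ have finite perimeter in $\Omega$, with reduced boundary $\Gamma\subset\Omega$ and inner normal $\nu$. Write $P^c=\Omega\setminus P$. By reflection, extend $P$ to a bounded set $\widetilde P$ whose perimeter measure $\mathcal P$ is finite and vanishes on $\partial\Omega$.

Given $L\ge2$, take a radial mollifier $\rho$ with $\{\rho>0\}=B_{L+1}$, and put
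\[
\chi_\eps=\chi_{\widetilde P}*\rho_\eps,\qquad\Theta(t)=\int_{\{y_1<t\}}\rho .
\]
Let $t_\eps$ be $\Theta^{-1}(\chi_\eps)$ truncated to $[-L,L]$. Then $|\nabla t_\eps|\le C_L/\eps$. For $x\in\Gamma$, the functions $y\mapsto t_\eps(x+\eps y)$ converge to the truncation of $y\cdot\nu(x)$ locally uniformly, and their gradients converge a.e.

\begin{lemma}\label{layer}
Let $0\le h_\eps\le C|\chi_P-\chi_\eps|$ in $\Omega$, and let $h\ge0$ be a bounded Borel function. Suppose that for each $x\in\Gamma$,
\[
\bigl(h_\eps(x+\eps y)-h(x,y\cdot\nu(x))\bigr)_+\to0\quad\text{in }L^1_{\rm loc}(dy).
\]
Then
\[
\limsup_{\eps\to0}\frac1\eps\int_\Omega h_\eps\le\int_\Gamma\int_{-L-1}^{L+1}h(x,t)\,dt\,d\cH^{n-1}.
\]
\end{lemma}

\begin{proof}
Extend $h_\eps$ by zero. Put $R=L+1$ and $m_\eps(x)=\eps^{1-n}\mathcal P(B_{2R\eps}(x))$. Let $c$ be half the measure of an $(n-1)$-ball of radius $R$, and let $O=\{m_\eps<c\}$. The translation estimate in $BV$ gives
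\[
\int_Oh_\eps\le C\eps\,\mathcal P(\{\dist(\cdot,O)<R\eps\}).
\]
Points of the last set satisfy $\mathcal P(B_{R\eps}(x))<c\eps^{n-1}$. At each reduced boundary point this fails for small $\eps$, so $\int_Oh_\eps=o(\eps)$. By Fubini's theorem,
\[
\frac1\eps\int_{O^c}h_\eps=\int d\mathcal P(x)\int_{B_{2R}}\frac{h_\eps\chi_{O^c}}{m_\eps}(x+\eps y)\,dy .
\]
The integrand is bounded, and it tends to zero if $x\notin\overline\Omega$ or $|y\cdot\nu|>R$. Moreover $m_\eps(x+\eps y)$ tends to the area of the slice of $B_{2R}$ through $y$ orthogonal to $\nu$. Fatou's lemma finishes the proof.
\end{proof}

A uniformly bounded $h_\eps\ge0$ satisfies the first hypothesis if it vanishes on $P\cap\{t_\eps=L\}$ and on $P^c\cap\{t_\eps=-L\}$. In particular,
\begin{equation}\label{wrong}
|P\cap\{t_\eps<0\}|=o(\eps).
\end{equation}

\section{Minimizers of $E_0$}\label{s3}

In this section $\bar u=\psi+\bar w$ minimizes $E_0$ in $X^{1,1}$, and $P=\{\bar w>0\}$.

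\subsection{Semicontinuity and comparison}
By Fatou's lemma, $E_0$ is lower semicontinuous on $X^{1,1}$. If $u_j\to\bar u$ and $E_0[u_j]\to E_0[\bar u]$, the same lemma gives $\chi_{\{u_j>\psi\}}\to\chi_P$ in $L^1$.

Let $u\in W^{1,1}$ with $u\ge\psi$. Comparing $\bar u$ with $u+(1-d/s)_+(\bar u-u)$ and letting $s\to0$, we obtain
\begin{equation}\label{trace}
E_0[u]\ge E_0[\bar u]-\int_{\partial\Omega}|u-\bar u|.
\end{equation}
Small variations $v$ with $|v|\le C\bar w$ do not change $P$. Hence
\begin{equation}\label{EL}
\int b_{\bar u}\cdot\nabla v=0\qquad\text{if }v\in W^{1,1},\ |v|\le C\bar w,\ v=0\text{ on }\Sigma .
\end{equation}
Take $v=\zeta\min(\bar w/t,1)$ with $0\le\zeta\in C_c^1(\Omega)$. Since $(b_{\bar u}-b_\psi)\cdot\nabla\bar w\ge0$, letting $t\to0$ shows that $\mu=\dv b_{\bar u}-H_\psi\chi_{P^c}$ is a nonnegative measure. Explicitly,
\begin{equation}\label{mu}
\int\zeta\,d\mu=\int_P\bigl(H_\psi\zeta-(b_{\bar u}-b_\psi)\cdot\nabla\zeta\bigr).
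\end{equation}
Cutoff functions give $\mu(\Omega)\le C$, and $\mu(B_r)\le Cr^{n-1}$ if $B_{2r}\subset\Omega$.

The next lemma computes the effect of lifting and of lowering the membrane.

\begin{lemma}\label{compare}
{\rm(i)} If $v\ge0$ is Lipschitz with compact support in $\Omega$, then
\[
E_0[\bar u+v]-E_0[\bar u]\le-\int v\,d\mu-\int_{P^c}H_\psi v+\frac12\int_P|\nabla v|^2+\int_{P^c\cap\{v>0\}}\bigl(\cB(x,\nabla v)+Q\bigr).
\]
{\rm(ii)} Let $u_j=\psi+w_j\to\bar u$ in $X^{1,1}$ with $E_0[u_j]\to E_0[\bar u]$. Let $t_j\downarrow0$, $0\le\zeta\in C^1_c(\Omega)$ and $\xi\in C^1(\overline\Omega;\R^n)$. Put $u_j'=\psi+(w_j-t_j\zeta)_+$ and $L_j=\{0<w_j\le t_j\zeta\}$. Then
\begin{multline*}
\frac1{t_j}\int_{L_j}(W_{u_j}-\alpha W_\psi-\xi\cdot\nabla w_j)\\
=\frac{E_0[u_j]-E_0[u_j']}{t_j}+\int\zeta\,d\mu+\int_P\dv\bigl(\zeta(\xi-b_\psi)\bigr)+o(1).
\end{multline*}
\end{lemma}

\begin{proof}
Part (i) follows from $D^2W\le I$ and the definition of $\mu$. For (ii), omit the index $j$. We have
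\begin{align*}
E_0[u]-E_0[u']&=\int_L(W_u-\alpha W_\psi)+t\int_{\{w>t\zeta\}}b_u\cdot\nabla\zeta+O(t^2),\\
\int_L\xi\cdot\nabla w&=-\int\min(w,t\zeta)\dv\xi-t\int_{\{w>t\zeta\}}\xi\cdot\nabla\zeta .
\end{align*}
In $L^1$, $\chi_{\{w>t\zeta\}}\to\chi_P$ and $\min(w/t,\zeta)\to\zeta\chi_P$. Divide by $t$ and use \eqref{mu}.
\end{proof}

\subsection{Properties of the free boundary}

\begin{theorem}[Young's law]\label{young}
The set $P$ has finite perimeter in $\Omega$. At every point $x$ of its reduced boundary $\Gamma$ we have $\omega(x,\nu(x))+\theta(x)\le\pi/2$. Moreover,
\[
\mu=\bigl(\sin(\omega+\theta)-\sin\omega\bigr)\,\cH^{n-1}\llcorner\Gamma .
\]
\end{theorem}

\begin{proof}
Put $\phi^*=\min(\theta,\pi/2-\omega)$ and $\Lambda=\sin(\omega+\phi^*)-\sin\omega$. These are continuous functions of $(x,e)$, and on $\Gamma$ we evaluate them at $e=\nu$.

\emph{Step 1: finite perimeter.} Lemma \ref{compare}(ii) with $u_j=\bar u$ and $\xi=b_\psi$ gives
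\begin{equation}\label{area}
\limsup_{t\to0}\frac1t\int_{\{0<\bar w\le t\zeta\}}W_{\bar u}\le C\int\zeta\,d\mu .
\end{equation}
Since $\min(\bar w/t,1)\to\chi_P$, the perimeter of $P$ in $\Omega$ is at most $C\mu(\Omega)$.

\emph{Step 2: $\mu\le\Lambda\cH^{n-1}\llcorner\Gamma$.} By Federer's theorem, $\cH^{n-1}$-a.e.\ point outside $\Gamma$ has density $0$ or $1$ for $P$. The growth bound for $\mu$ shows that the exceptional set is $\mu$-null.

Test \eqref{mu} with $\zeta\min((t_\eps)_-,1)$. By \eqref{wrong} the right side tends to zero. Hence $\mu$ vanishes on the points of density $0$.

Next fix $s>0$, $L>1/s$, an open set $O\subset\Omega$ and $\zeta\in C_c^1(O;[0,1])$. Apply Lemma \ref{compare}(i) to $v=\eps\zeta(1-s(t_\eps)_-)_+$; its left side is nonnegative. On $\Gamma$ and at points of density $1$ we have $v/\eps\to\zeta$. By \eqref{wrong} and Lemma \ref{layer},
\[
\int\zeta\,d\mu\le\int_{\Gamma\cap O}\frac{\cB(x,s\nu)+Q}{s}\,d\cH^{n-1}.
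\]
So $\mu=\Lambda'\cH^{n-1}\llcorner\Gamma$, with $\Lambda'\le(\cB(x,s\nu)+Q)/s$ a.e.\ for all $s>0$. If $\omega+\theta<\pi/2$, choose the slope $s$ corresponding to $\phi=\theta$. Then \eqref{id} with $N=N^\theta$ shows that the quotient equals $\Lambda$. Otherwise the quotient tends to $1-\sin\omega=\Lambda$ as $s\to\infty$. Thus $\Lambda'\le\Lambda$.

\emph{Step 3: equality.} Fix $x_0\in\Gamma$ and let $N^*=N^{\phi^*}(x_0,\nu(x_0))$, with horizontal part $-\xi$. At $x_0$ we have $N^*\cdot N_\psi\ge\alpha$ and $(\xi-b_\psi)\cdot\nu=\Lambda$. Recall that $\nu$ is continuous in the mean at $x_0$. Let $\zeta$ be a cutoff between $B_r=B_r(x_0)$ and $B_{2r}$. Lemma \ref{compare}(ii), \eqref{id} and \eqref{area} give
\begin{equation}\label{tilt}
\limsup_{t\to0}\frac1t\int_{B_r\cap\{0<\bar w\le t\}}\cE(\nabla\bar u;N^*)+\int_{\Gamma\cap B_r}(\Lambda-\Lambda')\,d\cH^{n-1}=o(r^{n-1}).
\end{equation}
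Both terms are nonnegative, so $\Lambda'=\Lambda$ a.e.

\emph{Step 4: $\phi^*=\theta$ on $\Gamma$.} Suppose not at $x_0$, so that $N^*\cdot N_\psi(x_0)>\alpha(x_0)$. We slide the lowest part of the membrane in the direction $e=\nu(x_0)$.

Let $\zeta\in C_c^\infty(B_r;[0,1])$ equal $1$ on $B_{(1-\eta)r}$. Choose a smooth $h$ with $h(0)=0$, $0\le h'\le1$ and $|h''|\le C/a$, such that $h'=1$ on $[0,a/2]$ and $h'=0$ on $[a,\infty)$. Write $f^{[t]}=f(\cdot-te)$ and
\[
V=h(\bar w),\quad\lambda=h'(\bar w),\quad\mathbf n=(-\nabla\bar u,1),\quad\mathbf m=(-\nabla\psi,1).
\]
The function $u_t=\bar u+\zeta(V^{[t]}-V)$ is admissible. We have $-(\nabla V,0)=\lambda(\mathbf n-\mathbf m)$, and difference quotients of $W^{1,1}$ functions converge in $L^1$. Therefore, up to an error $o(t)$ in $L^1$,
\[
(-\nabla u_t,1)=(1-\zeta\lambda)(\mathbf n+t\mathbf r)+\zeta\lambda^{[t]}(\mathbf n^{[t]}+t\mathbf r),\qquad
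\mathbf r=\zeta\,\partial_e(\lambda\mathbf m)+\partial_eV\,(\nabla\zeta,0).
\]
The triangle inequality and dominated convergence yield
\[
\limsup_{t\downarrow0}\frac{A[u_t]-A[\bar u]}t\le\int\lambda W_{\bar u}\,\partial_e\zeta+\int N_{\bar u}\cdot\mathbf r .
\]
Let $a\to0$. Then $\lambda\to\chi_{P^c}$ boundedly and $\partial_eV\to0$ in $L^1$. The terms without $\partial_e\lambda$ tend to
\[
\int_{P^c}\partial_e(\zeta W_\psi)=\int_\Gamma\zeta W_\psi\,e\cdot\nu .
\]
In the remaining term $\int\zeta\,\partial_e\lambda\,N_{\bar u}\cdot\mathbf m$ we may replace $N_{\bar u}$ by $N^*$. By \eqref{area}, \eqref{tilt} and the Cauchy--Schwarz inequality, the error in the limit is $o(r^{n-1})$. After the replacement this term tends to $-\int_\Gamma\zeta\,(N^*\cdot\mathbf m)\,e\cdot\nu$.

For the adhesion energy, on the support of $\zeta$ we have
\[
\chi_{\{u_t>\psi\}}-\chi_P\le\zeta(\chi_P^{[t]}-\chi_P)+\chi_{\{0<\zeta<1\}}|\chi_P^{[t]}-\chi_P|+\chi_{\{\bar w>a/2,\ \bar w^{[t]}=0\}} .
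\]
For fixed $a$, the last set has measure at most $\frac2a\int_{P^c\cap B_{2r}}\bar w(\cdot+te)$. This is $o(t)$, because $\bar w$ and $\nabla\bar w$ vanish a.e.\ on $P^c$. The first term contributes $-t\int_\Gamma\zeta Q\,e\cdot\nu+o(t)$. Adding all contributions and using minimality, we get
\[
0\le\int_\Gamma\zeta W_\psi(\alpha-N^*\cdot N_\psi)\,e\cdot\nu\,d\cH^{n-1}+C\eta r^{n-1}+o(r^{n-1}).
\]
This is false for small $\eta$ and $r$.
\end{proof}

We also need to exclude thin spikes. Let $Z_\eps\subset\overline\Omega$ be the support of Lebesgue measure restricted to $\{\bar w>\eps\}$.

\begin{lemma}\label{spike}
{\rm(i)} For $x\in\Gamma$ and $y\in\R^n$,
\[
\liminf_{\eps\to0}\eps^{-1}\dist(x+\eps y,Z_\eps)\ge(y\cdot\nu(x))_- .
\]
{\rm(ii)} There is $c=c(L)>0$ such that $|P^c\cap\{\dist(\cdot,Z_\eps)<\eps\}\cap\{\chi_\eps<c\}|=o(\eps)$.
\end{lemma}

\begin{proof}
Put $\Sigma_\eps=\Sigma\cap\{g-\psi>\eps/2\}$. We claim that
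\[
|P\cap B_r(x')|\ge cr^n\qquad\text{if }x'\in Z_\eps,\ r\le\eps/2,\ B_r(x')\cap\Sigma_\eps=\emptyset .
\]
We use De Giorgi's iteration. Let $k_j=\eps/2+r(1-2^{-j})$, $r_j=r(1+2^{-j})/2$ and $a_j=|\{\bar w>k_j\}\cap B_{r_j}(x')|$. Test \eqref{EL} with $v=\zeta\min((\bar w-k_j)_+,k_{j+1}-k_j)$, where $\zeta$ is a cutoff between $B_{r_{j+1}}$ and $B_{r_j}$. Since $b_{\bar u}\cdot\nabla\bar w\ge|\nabla\bar w|-C$, we get $\|v\|_{W^{1,1}(\Omega)}\le Ca_j$. The Sobolev inequality gives $2^{-j}r\,a_{j+1}^{(n-1)/n}\le Ca_j$. If $a_0<cr^n$, then $a_j\to0$, which contradicts $x'\in Z_\eps$. This proves the claim.

Since $P$ blows up to a half-space at $x$, the claim implies (i). It also shows that the set in (ii) lies within distance $2\eps$ of $\Sigma_\eps$. To estimate its measure, use normal coordinates near $\partial\Omega$. On a.e.\ normal line through a point of $\Sigma\cap\{g>\psi\}$, the function $\bar w$ is positive near the boundary. Any other boundary point is farther than $C\eps$ from $\Sigma_\eps$ for small $\eps$. Indeed, by \eqref{bc} it either lies outside the closed set $\Sigma$ or is a zero of $(g-\psi)|_{\partial\Omega}$ of second order. Dominated convergence on $\partial\Omega$ gives (ii).
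\end{proof}

\section{$\Gamma$-convergence}\label{s4}

Define $F_\eps=(E_\eps-\inf_{X^{1,1}}E_0)/\eps$ on $X^{2,1}$, and $F_\eps=\infty$ on the rest of $X^{1,1}$. For a minimizer $\bar u$ of $E_0$, put
\[
\mathcal F=\sigma(\alpha)\,k(x,\nu)\,\cH^{n-1}\llcorner\Gamma .
\]
Then $F[\bar u]=\mathcal F(\Omega)$, which is finite by Theorem \ref{young}. The precise form of Theorem \ref{main} is the following.

\begin{theorem}\label{gamma}
Let $u\in X^{1,1}$.
\begin{enumerate}
\item If $u_\eps\to u$ in $X^{1,1}$, then $\liminf F_\eps[u_\eps]\ge F[u]$.
\item There are $u_\eps\to u$ in $X^{1,1}$ with $\limsup F_\eps[u_\eps]\le F[u]$.
\end{enumerate}
\end{theorem}

\section{Lim-inf condition}\label{s5}

We may pass to a sequence along which $F_\eps[u_\eps]$ is bounded. Then $E_0[u_\eps]\to\inf E_0$, and the limit is a minimizer $\bar u$.

\subsection{A calibration}
In the following lemma $N$ ranges over the whole sphere. This is why corrugations do not lower the energy.

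\begin{lemma}\label{calib}
Fix $(x_0,e)$ and $\eta>0$, and let $\theta=\theta(x_0)$. There is a smooth, exponentially decaying $Y:[0,\infty)\to\R^{n+1}$ with $2Y(0)\cdot T^0\ge\sigma(\cos\theta)-\eta$ such that
\[
G:=1-N^\theta\cdot N+2Y'(s)\cdot\bigl(N^0-(N^0\cdot N)N\bigr)-(Y(s)\cdot N)^2\ge0
\]
for all $s\ge0$ and all unit vectors $N\in\R^{n+1}$.
\end{lemma}

\begin{proof}
For $0<\phi<\theta$ put
\[
\beta=\theta-\phi,\qquad\kappa=\sqrt2\sin\tfrac\beta2,\qquad a=2\sqrt2\bigl(1-\cos\tfrac\beta2\bigr).
\]
Then $\kappa^2=1-\cos\beta$. Also $a\le\kappa$, since $\tan(\beta/4)\le\tan(\pi/8)<1/2$. Let $\phi(s)$ solve $\phi'=\kappa/\sin\phi$ with $\phi(0)>0$ small, and set
\[
Y=aT^\phi-\kappa N^\phi .
\]
The angle $\beta$ decays exponentially, and so does $Y$. As $\phi(0)\to0$, we have $2Y(0)\cdot T^0\to\sigma(\cos\theta)$.

From $\partial_\phi a=-\kappa$ and $2\kappa\,\partial_\phi\kappa=-\sin\beta$ we find
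\[
2Y'=\frac p{\sin\phi}N^\phi,\qquad p=2a\kappa+\sin\beta .
\]
Put $\xi=N\cdot T^\phi$ and $\zeta=N\cdot N^\phi$, so that $\xi^2\le1-\zeta^2$. Insert $N^0=\sin\phi\,T^\phi+\cos\phi\,N^\phi$ and $N^\theta=\cos\beta\,N^\phi-\sin\beta\,T^\phi$. This gives
\[
G=\kappa^2(1-\zeta^2)-a^2\xi^2+(1-\zeta)\bigl[\cos\beta+\xi\sin\beta+(1+\zeta)\,p\cot\phi\bigr].
\]
The first two terms have a nonnegative sum. Because $\phi+\beta<\pi/2$, we have $p\cot\phi\ge\sin^2\beta/\cos\beta$. Also $1+\zeta\ge(1-\zeta^2)/2\ge\xi^2/2$. So the bracket is at least
\[
\frac{(\cos\beta+\xi\sin\beta)^2+\cos^2\beta}{2\cos\beta}>0 .\qedhere
\]
\end{proof}

\subsection{A local lower estimate}

\begin{proposition}\label{local}
Let $x_0\in\Gamma$ and $\eta>0$. For every sufficiently small ball $B=B_r(x_0)$ there are $u'_\eps\in X^{1,1}$, equal to $u_\eps$ outside $B$, such that $D_\eps=(E_0[u_\eps]-E_0[u_\eps'])/\eps$ satisfies
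\[
\liminf_{\eps\to0}\Bigl(\eps\int_BH_{u_\eps}^2W_{u_\eps}+D_\eps\Bigr)\ge(1-C\eta)\,\mathcal F(B).
\]
Here $C$ depends only on the data.
\end{proposition}

\begin{proof}
Write $u=u_\eps=\psi+w$. Take $Y$ from Lemma \ref{calib} with $e=\nu(x_0)$. Take $\zeta,\zeta_1\in C_c^\infty(B;[0,1])$ with $\zeta=1$ on $B_{(1-\eta)r}(x_0)$ and $\zeta_1=1$ on the support of $\zeta$. For $R\ge2$ let
\[
t=R\eps W_\psi(x_0),\qquad u'_\eps=\psi+(w-t\zeta_1)_+,\qquad L_\eps=\{0<w\le t\zeta_1\}.
\]
We need only consider those $\eps$ for which $D_\eps\le\mathcal F(B)$. For them, Lemma \ref{compare}(ii) with $\xi=b_\psi$ gives
\begin{equation}\label{larea}
\frac1\eps\int_{L_\eps}W_u\le CRr^{n-1}+o(1).
\end{equation}
Below, $o(1)$ refers to $\eps\to0$, and $o(r^{n-1})$ to $r\to0$ with $Y$ and $R$ fixed.

Apply the same lemma with the constant field $\xi=b^\theta(x_0,e)$. By Theorem \ref{young}, its two integrals against $\zeta_1$ cancel up to $o(r^{n-1})$. Using \eqref{id} and \eqref{larea}, we obtain
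\begin{equation}\label{deficit}
D_\eps\ge\frac1\eps\int_{L_\eps}(1-N^\theta\cdot N_u)W_u-o(r^{n-1})-o(1).
\end{equation}

Let $Y_R=\lambda Y$, where $0\le\lambda\le1$, $|\lambda'|\le2$, $\lambda=1$ on $[0,R-1]$ and $\lambda=0$ on $[R,\infty)$. Define
\[
X(x,z)=\zeta(x)\,Y_R\Bigl(\frac{z-\psi(x)}{\eps W_\psi(x_0)}\Bigr).
\]
The first variation formula $\int_M\dv_MX=-\int_MH_u\,X\cdot N_u$ holds for $u\in W^{2,1}$ by approximation. On $\{w=0\}$ the first and second derivatives of $u$ and $\psi$ agree a.e. Combine this with $\eps H^2\ge-2H\,X\cdot N-(X\cdot N)^2/\eps$ on $\{w>0\}$. We get
\[
\eps\int_BH_u^2W_u\ge\int_{L_\eps}\Bigl(2\dv_MX-\frac{(X\cdot N_u)^2}\eps\Bigr)W_u+2\int_{\{w=0\}}(\dv_SX^\top)\,W_\psi ,
\]
where $X^\top$ is the part of $X$ tangent to $S$.

On $S$ we have $X=\zeta Y(0)$, and $\chi_{\{w=0\}}\to\chi_{P^c}$ in $L^1$. By the divergence theorem on $S$, the last term tends to
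\[
2\int_\Gamma\zeta\,Y(0)\cdot T^0(x,\nu)\,k\,d\cH^{n-1}\ge(1-C\eta)\mathcal F(B)-o(r^{n-1}).
\]
The argument of $Y_R$ has gradient $(N^0+O(r))/\eps$. Since $0\le\zeta\lambda\le1$, on $L_\eps$ we have
\begin{align*}
1-N^\theta\cdot N_u+2\eps\dv_MX-(X\cdot N_u)^2
&\ge\zeta\lambda G-4\sup_{s\ge R-1}|Y|-O(r)-o(1)\\
&\ge-4\sup_{s\ge R-1}|Y|-O(r)-o(1).
\end{align*}
Add \eqref{deficit} and use \eqref{larea}. The total error is $CRr^{n-1}\sup_{s\ge R-1}|Y|+o(r^{n-1})$. As $Y$ decays exponentially, it suffices to choose $R$ large and then $r$ small.
\end{proof}

\subsection{Completion of the proof}
By the Vitali--Besicovitch theorem, finitely many disjoint balls as in Proposition \ref{local} carry all but $\eta$ of the measure $\mathcal F$. Modify $u_\eps$ in all of them at once. The result is admissible, so the sum of the $D_\eps$ is at most $(E_0[u_\eps]-\min E_0)/\eps$. Hence
\[
\liminf F_\eps[u_\eps]\ge(1-C\eta)(F[\bar u]-\eta).
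\]
Letting $\eta\to0$ proves Theorem \ref{gamma}(1). \qed

\section{Lim-sup condition}\label{s6}

Only a minimizer $\bar u$ needs to be considered. We first construct a small lift $v$ such that $\bar u+v$ carries the optimal profile along most of $\Gamma$. This function need not lie in $W^{2,1}$. We replace it by the solution of an obstacle problem whose mean curvature is that of the profile.

\subsection{An auxiliary obstacle problem}
Let $f\ge0$ and $v$ be Lipschitz on $\overline\Omega$, let $0<\tau\le1/2$, and put $j(s)=\sqrt{1+s^2}-1$. Define
\[
J[u]=A[u]+\int f\,(u-\psi)+\tau\int f\,|u-\psi-v|+\int j(u-\bar u).
\]

\begin{lemma}\label{aux}
For $\hat u\in X^{1,1}$ and $\varsigma>0$ there is a Lipschitz function $u\in X^{2,2}$ with
\[
J[u]\le J[\hat u]+\varsigma,\qquad\int_{\partial\Omega}|u-\hat u|\le\varsigma,
\]
such that, almost everywhere,
\[
|H_u|\le(1+\tau)f\chi_{\{u>\psi\}}+C\ \text{ in }\Omega,\qquad H_u\ge(1-\tau)f-1\ \text{ in }\{u>\psi,\ d>\varsigma\}.
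\]
The constant $C$ depends only on $\Omega$ and $\psi$.
\end{lemma}

\begin{proof}
By \eqref{bc}, smooth functions are dense in $X^{1,1}$. Indeed, first approximate $\hat u-\psi$ by smooth nonnegative functions. Then interpolate with the boundary values of $g-\psi$ in a thin collar over a small neighborhood of $\Sigma$. So we may take $\hat u$ smooth.

Changing $J$ by a uniformly small amount, we also smooth the absolute value and replace $\bar u$ by a smooth function. The lower order terms then have a derivative $G(x,z)$ in $z$ which is Lipschitz and satisfies $(1-\tau)f-1\le G\le(1+\tau)f+1$. Moreover $G\ge0$ for large $z$, and $\partial_zG$ has a positive lower bound on each bounded set.

Let $d_*$ be smooth, positive in $\Omega$ and equal to $d$ near $\partial\Omega$. Put $u_\pm=\hat u\pm Md_*$. Replace $W$ by a smooth, radial, uniformly convex $\widetilde W$ with bounded Hessian, equal to $W$ on a large ball. Let $u$ minimize the resulting functional subject to $\max(\psi,u_-)\le u\le u_+$. Truncation from above bounds $u$ independently of $M$ and $\widetilde W$.

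The function $u$ is Lipschitz independently of $\widetilde W$. To see this, let $K'$ exceed the Lipschitz constants of the obstacles and the ratio $\sup|\nabla_xG|/\inf\partial_zG$ on the relevant bounded set. The function $(u(\cdot+h)-K'|h|-u)_+$ vanishes on the boundary of $\Omega\cap(\Omega-h)$. Use it in the variational inequalities for $u$ and $u(\cdot+h)$ and add them. Monotonicity shows that it vanishes identically. So we may assume that $\widetilde W=W$ on the gradients of $u$ and $\hat u$. The first two assertions follow.

Next, drop the constraints, keep the boundary values, and add the penalty
\[
K''\int\bigl[(u-u_+)_++(u_--u)_++(\psi-u)_+\bigr].
\]
For large $K''$, testing with these three positive parts shows that the new minimizer obeys the constraints. It therefore equals $u$, and $\dv D\widetilde W(\nabla u)$ is bounded. The equation is uniformly elliptic and the boundary data are smooth, so $u\in W^{2,2}(\Omega)$ by difference quotients.

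Off the contact sets, $H_u=G(x,u)$. On them, $H_u$ equals the mean curvature of the obstacle a.e. Contact with $u_\pm$ occurs only where $d\le C'/M$, with $C'$ independent of $M$. There $|H_{u_\pm}|\le C(\Omega)$ for large $M$, since $|D^2W(p)|\le C/|p|$. Taking $M$ large completes the proof.
\end{proof}

\subsection{Profiles}
Fix $\eta\in(0,1)$. In the rest of \S\ref{s6}, the constants $c,C,K,L$ may depend on $\eta$. For $(x,e)$ with $\omega+\theta\le\pi/2$ and for $0\le\phi\le\theta$, define $\kappa\ge0$ by
\[
\kappa(\phi)^2=1-\cos(\theta-\phi)+\eta\bigl(\sin(\omega+\theta)-\sin(\omega+\phi)\bigr).
\]
The change of variables
\[
t=-\int_\phi^\theta\frac{\cos(\omega+\phi')}{\kappa(\phi')}\,d\phi'
\]
defines $\phi(t)$ on an interval $[-\ell,0]$. Extend $\phi$ by constants to $\R$, and put
\[
f(t)=\kappa(\phi(t)),\qquad\gamma(t)=\int_{-\infty}^tk\bigl(\tan(\omega+\phi)-\tan\omega\bigr)\,dt'\quad(t<0).
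\]
On $(-\ell,0)$ we have
\[
f=\frac d{dt}\sin(\omega+\phi),\qquad f'=-\frac{\sin(\theta-\phi)}{2\cos(\omega+\phi)}-\frac\eta2 .
\]
The angle $\omega$ is bounded away from $-\pi/2$, and $\omega+\theta\le\pi/2$. Hence $\cos(\omega+\phi)\ge c(\theta-\phi)$ and $\kappa\le C\cos(\omega+\phi)$. It follows, uniformly in $(x,e)$, that $\phi$ and $f$ are $K$-Lipschitz for some $K\ge1$, and that
\[
c\le\ell\le L-1,\qquad c\min(t_-,1)\le f\le K\min(t_-,1).
\]
For $\delta>0$, the function $\gamma$ is uniformly Lipschitz on $(-\infty,-\delta]$, even when $\omega+\theta=\pi/2$.

On $(-\ell,0)$ the slope $\nabla\psi+\gamma'e$ has normal $N^\phi$, and $W(\nabla\psi+\gamma'e)\,dt=k\,d\phi/\kappa$. Therefore
\begin{equation}\label{cost}
\int_{-\ell}^0\bigl[f^2W(\nabla\psi+\gamma'e)+\cE(\nabla\psi+\gamma'e;N^\theta)\bigr]dt\le2k\int_0^\theta\kappa\,d\phi\le k\bigl(\sigma(\alpha)+5\sqrt\eta\bigr).
\end{equation}

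\subsection{Construction}
For $m\in\mathbb N$ choose finitely many disjoint closed balls $B_i\subset\Omega$ of radius less than $1/m$, centered at points $x_i\in\Gamma$. Put $e_i=\nu(x_i)$ and take $\zeta_i\in C_c^\infty(B_i;[0,1])$. By the Vitali--Besicovitch theorem we can arrange that
\[
\Gamma_m=\bigcup_i\{x\in\Gamma:\zeta_i(x)=1,\ |\nu(x)-e_i|<1/m\}
\]
satisfies $\cH^{n-1}(\Gamma\setminus\Gamma_m)<1/m$. By Theorem \ref{young}, each $(x_i,e_i)$ has a profile $\phi_i,f_i,\gamma_i,\ell_i$. Let $\ell:\Omega\to[0,L-1]$ now denote a Lipschitz function equal to $\ell_i$ on $B_i$.

For small $\delta>0$ define
\begin{gather*}
v=\eps\sum_i\zeta_i\,\gamma_i(\min(t_\eps,-\delta)),\qquad
f^0(x,t)=\sum_i\zeta_if_i(t)+\Bigl(1-\sum_i\zeta_i\Bigr)\min(t_-,1),\\
f=\frac1\eps\min\Bigl\{f^0(x,t_\eps),\ \frac K\eps\dist(x,Z_\eps)\Bigr\}.
\end{gather*}
Let $\Xi=N^{\zeta_i\phi_i(t_\eps)}(x,e_i)$ in $B_i$ and $\Xi=N_\psi$ elsewhere. Denote its horizontal part by $-\xi$.

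For small $\eps$ we have $\eps f+\eps^2|\nabla f|\le C$. On $\{f>0\}$ we have $t_\eps<0$ and $\bar w\le\eps$ a.e. By Lemma \ref{spike}(i), $\eps f(x+\eps y)\to f^0(x,y\cdot\nu)$ for $x\in\Gamma$.

Let $u=\psi+w$ be given by Lemma \ref{aux} with $\hat u=\bar u+v$ and $\varsigma=\eps^3$. From now on $o(1)$ means a quantity that tends to zero as first $\eps\to0$ and then $m\to\infty$, all other parameters being fixed. We write $o(\eps)$ for $\eps\,o(1)$.

\begin{lemma}\label{est}
With $C_0$ independent of $\eta$, we have
\begin{gather}
|P\cap\{f>0\}|+\int_Pf(\bar w+v)+\int_P|\nabla v|^2=o(\eps),\label{e1}\\
\int_{P^c\cap\{t_\eps>-\ell\}}|\dv\xi-f|=o(1),\label{e2}\\
\int_{P^c}\cE(\nabla\psi+\nabla v;\Xi)+|P^c\cap\{\eps f<\delta\}|\le C\delta\eps+o(\eps),\label{e3}\\
\eps\int_{\{v>0\}}f^2W_{\psi+v}+\frac{E_0[\bar u+v]-E_0[\bar u]}\eps\le F[\bar u]+C_0\sqrt\eta+C\delta+o(1).\label{e4}
\end{gather}
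\end{lemma}

\begin{proof}
Estimate \eqref{e1} follows from \eqref{wrong}. For the others we use Lemma \ref{layer}. Its domination hypothesis is immediate, except for the set $\{\eps f<\delta\}$. There it holds by Lemma \ref{spike}(ii), after removing a set of measure $o(\eps)$.

The blow-up limits are bounded independently of $m$, so $\Gamma\setminus\Gamma_m$ contributes $O(1/m)$. At points of $\Gamma_m\cap B_i$ they are, as $m\to\infty$, uniformly close to the one-dimensional quantities for $(x_i,e_i)$. It remains to compute these for $t<0$.

On $(-\ell_i,0)$ we have $\frac d{dt}(b^{\phi_i}\cdot e_i)=f_i$, which gives \eqref{e2}. The excess in \eqref{e3} vanishes for $t<-\delta$ and is at most $2W_\psi$ on $(-\delta,0)$. The set $\{f_i<\delta\}$ has length at most $C\delta$ in $\{t<0\}$. This gives \eqref{e3}.

For \eqref{e4}, use Lemma \ref{compare}(i) and Theorem \ref{young}. The second term of \eqref{e4} has density at most
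\[
-\gamma(-\delta)\bigl(\sin(\omega+\theta)-\sin\omega\bigr)+\int_{-\ell}^{-\delta}\bigl(\cB(x,\gamma'e)+Q\bigr)dt+C\delta .
\]
By \eqref{id} this equals $\int_{-\ell}^{-\delta}\cE(\nabla\psi+\gamma'e;N^\theta)\,dt+C\delta$. Now apply \eqref{cost}.
\end{proof}

\subsection{Completion of the proof}

\emph{Step 1: $w$ is close to $v$ where $f$ acts.} Put $I=\eps^{-1}\int f|w-v|$. Lemma \ref{aux} and \eqref{e1} give
\begin{equation}\label{J}
A[u]-A[\bar u+v]+\int f(w-v)+\tau\eps I+\int j(u-\bar u)\le o(\eps).
\end{equation}
Choose $R$, independent of $\eps$ and $m$, with $v\le R\eps/2$. Let $U$ be $u-\bar u$ truncated to $[-R\eps,R\eps]$. The gradients of $U$ and $u-\bar u-U$ are carried by disjoint sets. Hence \eqref{trace} gives
\begin{equation}\label{top}
A[u]-A[\bar u+U]=A[u-U]-A[\bar u]\ge-C|P^c\cap\{w>R\eps\}|-\eps^3 .
\end{equation}
By \eqref{e3}, this measure is at most $C\delta\eps+o(\eps)+2\eps I/(R\delta)$.

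Let $\mathbf N$ be $N_{\bar u}$ on $P$ and $\Xi$ on $P^c$, with horizontal part $-\mathbf b$. Since $\cE\ge0$,
\[
A[\bar u+U]-A[\bar u+v]\ge\int\mathbf b\cdot\nabla(U-v)-\int\cE(\nabla\bar u+\nabla v;\mathbf N).
\]
The last integral is at most $C\delta\eps+o(\eps)$, by \eqref{e1} and \eqref{e3}. Theorem \ref{young} gives
\[
\dv\mathbf b=\chi_{P^c}\dv\xi+\varrho\,\cH^{n-1}\llcorner\Gamma,\qquad
\varrho=\sin(\omega+\theta)-\sin\omega-(\xi-b_\psi)\cdot\nu .
\]
Since $t_\eps\to0$ on $\Gamma$, we have $\int_\Gamma|\varrho|=o(1)$. Also $|U-v|\le2R\eps$, and the trace of $U-v$ has $L^1$ norm at most $\eps^3$. Therefore
\[
\int\mathbf b\cdot\nabla(U-v)+\int f(w-v)\ge\int_{P^c}(f-\dv\xi)(U-v)-o(\eps).
\]
On $\{t_\eps>-\ell\}$ the last integral is $o(\eps)$ by \eqref{e2}. On the rest of $P^c$ we have $v=0\le U$ and $\dv\xi=H_\psi$. There $f\ge H_\psi$ outside the set in \eqref{e3}, so this part is at least $-o(\eps)$.

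Insert these bounds in \eqref{J}, and take $R$ so large that the term with $I$ from \eqref{top} is absorbed. We obtain
\begin{equation}\label{I}
\frac\tau2I+\frac1\eps\int j(u-\bar u)\le C\delta+o(1),\qquad A[u]\le A[\bar u+v]+\eps I+o(\eps).
\end{equation}
By Lemma \ref{strong}, $u\to\bar u$ in $W^{1,1}$ as $\eps\to0$, for each fixed choice of the other parameters.

\emph{Step 2: the contact set.} Let $0<\delta'<1$. Choose $c_0>0$ with $2c_0\le\min(1,\kappa(0))$ for all profiles, and put
\[
\zeta=\min\Bigl\{1,\ \frac{(t_\eps+\ell)_-}{\delta'},\ \Bigl(\frac{2\eps f}{c_0}-1\Bigr)_+,\ \Bigl(\frac d{\delta'\eps}-1\Bigr)_+\Bigr\}.
\]
Then $|\nabla\zeta|\le C_{\delta'}/\eps$. As in Lemma \ref{est}, $|P^c\cap\{v=0,\ \zeta<1\}|\le C\delta'\eps+o(\eps)$.

The field $a=b_u-b_\psi$ vanishes a.e.\ on $\{w=0\}$ and satisfies $|a|^2\le a\cdot\nabla w$. On $\{\zeta>0\}$ we have $v=0$ and $f\ge c/\eps$. There Lemma \ref{aux} gives $\dv a\ge(c/\eps)\chi_{\{w>0\}}$. Test this inequality with $\zeta^4$ and use Cauchy--Schwarz, then test it with $\zeta^2w$:
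\[
\int_{\{w>0\}}\zeta^4\le C_{\delta'}\int\zeta^2|a|^2\le\frac{C_{\delta'}}\eps\int_{\{\zeta>0\}}w\le C_{\delta'}\eps I .
\]
Consequently,
\begin{equation}\label{contact}
|P^c\cap\{v=0<w\}|\le\bigl(C\delta'+C_{\delta'}I+o(1)\bigr)\eps .
\end{equation}
Together with \eqref{I}, this gives
\begin{equation}\label{E0}
E_0[u]\le E_0[\bar u+v]+\bigl(C\delta'+C_{\delta'}I+o(1)\bigr)\eps .
\end{equation}

\emph{Step 3: bending.} By Lemma \ref{aux},
\[
\eps\int H_u^2W_u\le(1+\tau)^3\eps\int_{\{w>0\}}f^2W_u+o(1).
\]
Convexity of $W$ gives
\[
\int_{\{w>0\}}f^2W_u\le\int_{\{v>0\}}f^2W_{\psi+v}+\int_{\{v=0<w\}}f^2W_\psi+\int f^2b_u\cdot\nabla(w-v).
\]
The middle term is controlled by \eqref{e1} and \eqref{contact}. Integrate the last term by parts. Since $|\dv(f^2b_u)|\le Cf/\eps^2$, the interior part is at most $CI/\eps$. The boundary part is at most
\[
\frac C{\eps^2}\Bigl(\eps^3+\eps\,\cH^{n-1}(\{x\in\partial\Omega:0<\bar w\le\eps\})\Bigr)=\frac{o(1)}\eps ,
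\]
because the trace of $\bar w$ is at most $\eps$ where $f>0$.

Combining this with \eqref{e4}, \eqref{I} and \eqref{E0}, we arrive at
\[
F_\eps[u]\le(1+\tau)^3\bigl(F[\bar u]+C_0\sqrt\eta\bigr)+C\delta'+C_{\delta'}\frac\delta\tau+o(1).
\]
Choose successively $\eta,\tau,\delta',\delta$ small and $m$ large. A diagonal argument proves Theorem \ref{gamma}(2). \qed

\section{Compactness and expansion of the energy}\label{s7}

\begin{proof}[Proof of Corollary \ref{expansion}]
We show that every minimizing sequence $u_j$ of $E_0$ has a subsequence converging in $X^{1,1}$. The corollary then follows from Theorem \ref{gamma} and the fundamental theorem of $\Gamma$-convergence. We adapt classical arguments for the nonparametric Plateau problem; see \cite[Chapters 14 and 15]{Gi}.

For $u\in BV(\Omega)$ with $u\ge\psi$, define $\bar E[u]$ as $E_0[u]$ with $A$ replaced by
\[
\bar A[u]=\int_\Omega\sqrt{1+|Du|^2}+\int_{\partial\Omega}|u-g|.
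\]
Both $\bar A$ and the adhesion term are lower semicontinuous in $L^1$. Moreover $\inf\bar E=\inf_{X^{1,1}}E_0$. To see this, approximate $u-\psi$ by smooth $w_i\ge0$ with convergence in $L^1$, of areas and of traces. Replace $w_i$ by $(w_i-s)_+$. This raises the area by at most $Cs$ and, in the limit $i\to\infty$, does not raise the adhesion term. Then correct the trace as in \eqref{trace}, and let $s\to0$.

Hence a subsequence of $u_j$ converges in $L^1$ to a minimizer $u$ of $\bar E$, and $A[u_j]\to\bar A[u]$. By Lemma \ref{strong}, it remains to show that $u\in X^{1,1}$.

\emph{Step 1: the subgraph is minimizing above $S$.} Extend $u$ by $g$ slightly beyond $\Omega$, and let $V$ be its subgraph. Let $V'$ be a set of finite perimeter such that $V'\triangle V\subset\overline\Omega\times\R$ is compactly contained in $\{z>\psi\}$. Let $u'$ be the function whose subgraph is the vertical rearrangement of $V'$, and put $O=\{u'>\psi=u\}$.

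Let $N=(N',N_z)$ be a smooth, compactly supported field depending only on $x$, with $|N|\le1$ and $N_z\ge0$. The flux of $N$ through $\partial^*V'$ equals its flux through the graph of $u'$. Over a.e.\ $x\in O$, the boundary $\partial^*V'$ contains the point of $S$, with normal $N_\psi$, and a point whose outer normal $\mathbf n$ has $\mathbf n_z<0$. Per unit horizontal area, these two points contribute to $\int_{\partial^*V'}(1-N\cdot\mathbf n)$ at least
\[
W_\psi(1-N\cdot N_\psi)+\frac{1-N\cdot\mathbf n}{|\mathbf n_z|}\ge(W_\psi-|\nabla\psi|-N_z)+N_z\ge Q .
\]
Take the supremum of the flux over $N$, and use $\bar E[u']\ge\bar E[u]$. This gives
\[
\operatorname{Per}(V')-\operatorname{Per}(V)\ge\bar A[u']+\int_OQ-\bar A[u]\ge0 .
\]

\emph{Step 2: there are no interior walls.} In $\{x\in\Omega,\ z>\psi\}$, the boundary of $V$ is a smooth minimal hypersurface outside a relatively closed set of dimension at most $n-7$ \cite[Theorem 11.8]{Gi}. On each regular component, $\mathbf n_z\ge0$ is a Jacobi field. It is therefore positive or identically zero. In the second case the component is locally a vertical cylinder. Almost every upward ray starting on it misses the singular set, and so stays in the component. This contradicts the finiteness of the area. Hence $\mathbf n_z>0$ a.e.\ on $\partial^*V$ over $\Omega$, which means that $u\in W^{1,1}(\Omega)$.

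\emph{Step 3: the boundary values are attained.} Suppose that the trace of $u$ differs from $g$ at a Lebesgue point $x_0\in\partial\Omega$. Choose $z_0$ strictly between the two values, and put $p_0=(x_0,z_0)$. Then $z_0>\psi(x_0)$. Near $p_0$, either $V$ or its complement lies in $\Omega\times\R$ and has positive measure in every neighborhood of $p_0$. Call this set $V_0$.

Put $h=d+c|(x,z)-p_0|^2$. Since $\Delta d<0$ on $\partial\Omega$, for small $c$ we have $\dv(\nabla h/|\nabla h|)<0$ near $p_0$. Apply the divergence theorem on $V_0\cap\{h<s\}$ near $p_0$. For a.e.\ small $s$, it shows that removing this piece from $V_0$ strictly lowers the perimeter. This contradicts Step 1.
\end{proof}

\end{document}
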